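\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{{\rm Per}_s}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}

\title[Nonlocal minimal surfaces at nearly tangential contact]
{Boundary regularity of nonlocal minimal surfaces at nearly tangential contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study minimizers of the fractional perimeter, not assumed to be graphs,
at the points where the exterior datum meets the boundary of the domain.
In every dimension and for every fractional order, if the angle of contact is
small, then the minimizer either sticks to the boundary in a full neighborhood
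of the point or has there the same tangent plane as the datum.
Thus boundary continuity implies boundary differentiability, also in the
dimensions in which interior singularities occur.

This follows from a theorem of Bernstein type in a half-space: a minimizer
with flat datum is flat as soon as it fails to stick at one point.
Intermediate angles of contact are left open.
\end{abstract}

\maketitle

\section{Introduction}

Hardt and Simon \cite{HS} proved that area-minimizing hypersurfaces with
smooth boundary have no boundary singularities, in any dimension.
For nonlocal minimal surfaces even the continuity at the boundary fails:
Dipierro, Savin and Valdinoci \cite{DSV1} discovered that these surfaces can
stick to the boundary of the domain. The natural question is then whether
stickiness is the only possible irregularity. We show that it is when the
datum meets the domain at a small angle.

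We use the framework of \cite{CRS}. Let $n\ge2$, $s\in(0,1/2)$ and
$K(x):=|x|^{-n-2s}$. We set
$$L(F,G):=\iint_{F\times G}K(x-x')\,dx\,dx',\qquad
\per(E,U):=L(E\cap U,E^c)+L(U\setminus E,E\setminus U).$$
A set $E$ is $s$-minimal in an open set $\Omega$ if, for each bounded open
$U\subseteq\Omega$, it minimizes $\per(\cdot,U)$ among the sets that agree
with $E$ outside $U$. Inclusions are meant up to null sets. The closure
$\overline E$ consists of the points all of whose neighborhoods meet $E$ in
positive measure, and $\partial E:=\overline E\cap\overline{E^c}$.

For nonlocal minimal \emph{graphs}, boundary continuity is known to imply
boundary differentiability. This was proved in the plane in \cite{DSV2} and,
for a flat boundary and a locally horizontal datum, in dimension three in
\cite{DSV3} and in all dimensions in \cite{DSV4}. The proof in \cite{DSV4}
relies on the sign of the vertical component of the normal, which is not
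available for general minimizers. These may have several sheets, and may be
singular: see \cite{P} for a singular minimizing cone in $\R^7$ when $s$ is
small, and \cite{PW} for one in $\R^8$ for every $s$. For general minimizers,
the regularity at points of contact with a smooth obstacle is treated in
\cite{CG,CDS}. This covers the boundary points near which the datum is
constant, but not those where its two phases meet, which are our subject.

\subsection*{Stickiness or differentiability}

We assume that
\begin{equation}\label{SET}
\begin{gathered}
\text{$E$ is $s$-minimal in $\Omega$, $\quad E\setminus\Omega=E_0\setminus\Omega$,
$\quad x_0\in\Gamma:=\partial\Omega\cap\partial E_0$,}\\
\text{and, near $x_0$, $\Omega$ is of class $C^2$ and $E_0$ is of class $C^1$.}
\end{gathered}
\end{equation}
Nothing is required of the datum away from $x_0$. Let $\nu$ be the outer normal
of $E_0$ at $x_0$, and $H_{x_0}:=\{(x-x_0)\cdot\nu<0\}$. The \emph{angle of
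contact} $\theta\in[0,\pi]$ is the angle between $\nu$ and the inner normal of
$\Omega$. We say that $E$ \emph{sticks at $x_0$} if, for some $r>0$,
$$\Omega\cap B_r(x_0)\subseteq E\qquad\text{or}\qquad
\Omega\cap B_r(x_0)\subseteq E^c.$$

\begin{theorem}\label{MAIN}
There exists $\theta_0>0$, depending only on $n$ and $s$, with the following
property. Assume \eqref{SET} and $\min\{\theta,\pi-\theta\}\le\theta_0$.
Then either $E$ sticks at $x_0$, or
\begin{equation}\label{TAN}
(E\triangle H_{x_0})\cap B_r(x_0)\subseteq\{|(x-x_0)\cdot\nu|\le o(r)\}
\qquad\text{as }r\to0.
\end{equation}
In particular, \eqref{TAN} holds whenever $x_0$ is a limit of points of
$\partial E\cap\Omega$.
\end{theorem}

Along a portion of $\Gamma$ without stickiness we obtain the analogue of the
theorem of Hardt and Simon.

\begin{corollary}\label{COR}
Assume \eqref{SET} and $0<\min\{\theta,\pi-\theta\}<\theta_0$. If $E$ sticks at
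no point of $\Gamma$ near $x_0$, then $\partial E$ is a $C^1$ hypersurface in a
neighborhood of $x_0$. In particular, $x_0$ is not a limit of interior singular
points.
\end{corollary}

\subsection*{A theorem of Bernstein type in a half-space}

We write $x=(y,t)\in\R^{n-1}\times\R$ and set
$$H:=\{t<0\},\qquad\Omega_\theta:=\{t\cos\theta+y_1\sin\theta>0\}.$$
Let $\MM_\theta$ be the family of the sets that are $s$-minimal in
$\Omega_\theta$ and agree with $H$ outside $\Omega_\theta$.

\begin{theorem}\label{BER}
There exists $\theta_0>0$, depending only on $n$ and $s$, such that if
$\theta\in(0,\theta_0]$ and $E\in\MM_\theta$, then either $E=H$, or $E$ sticks
at every point of $\{y_1=t=0\}$.

In particular, the only possible cones in $\MM_\theta$ are $H$,
$H\cup\Omega_\theta$ and $H\setminus\Omega_\theta$.
\end{theorem}

\subsection*{The rate of differentiability}

For smoother data, \eqref{TAN} can be quantified. This holds at every
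transversal angle.

\begin{theorem}\label{RATE}
Assume \eqref{SET}, with $\theta\in(0,\pi)$ and $E_0$ of class $C^{1,\alpha}$
near $x_0$. If \eqref{TAN} holds, then it holds with $Cr^{1+\gamma}$ in the
place of $o(r)$, for every $\gamma\in(0,\alpha]$ with $\gamma<2s$ and some
$C>0$.
\end{theorem}

We stress the limits of these results. We do not prove Theorem~\ref{MAIN} for
all angles: the range $(\theta_0,\pi-\theta_0)$, which contains the orthogonal
contact, is not covered, and $\theta_0$ is not explicit. Also, for the graphs
considered in \cite{DSV4}, that paper gives a better exponent than
Theorem~\ref{RATE}.

\medskip

Let us explain the role of the angle. When $\theta$ is small, a minimizer that
does not stick at the origin turns out to be close to $H$ at \emph{all} scales,
say within an angle $\delta$. The interior theory of flat minimizers does not
apply, because the boundary of the domain is close to $\partial H$ too. Over
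$\{y_1>0\}$ this boundary acts as an obstacle. Over $\{y_1<0\}$ the set $E$ may
have additional sheets, separated from the datum by a thin wedge of $E^c$.

We linearize, and the limit problem depends on the ratio of $\theta$ to
$\delta$. When the two are comparable, the attraction across the wedge removes
the additional sheets, and we find an obstacle problem for
$(-\Delta)^{\frac12+s}$ in a half-space. Its nontrivial solutions lie on the
obstacle near the boundary, and this forces $E$ to stick. No monotonicity
formula is used, which is why a $C^1$ datum suffices in Theorem~\ref{MAIN}.

The linearization follows the compactness scheme of \cite{CRS}, here combined
with the half-relaxed limits of \cite{BP}. Lemma~\ref{ZERO} is an elementary
relative of the half-space theorem in \cite{CT}. The choice of scale in the
proof of Theorem~\ref{RATE} adapts the blow-up method of \cite{RS}.

\medskip

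Section~\ref{S2} shows that stickiness persists under perturbations.
Section~\ref{S3} contains the linearization, and Section~\ref{S4} a Liouville
theorem for the limit problem. We prove Theorem~\ref{BER} in Section~\ref{S5}
and the remaining results in Section~\ref{S6}. A compactness property is
deferred to the appendix.

\section{Persistence of stickiness}\label{S2}

We denote the nonlocal mean curvature, in the principal value sense, by
$$\HH_E(x):=\int_{\R^n}\big(\chi_{E^c}(x')-\chi_E(x')\big)K(x'-x)\,dx'.$$
We use the following facts from \cite{CRS}, for a set $E$ that is $s$-minimal
in $\Omega$. Each of them can also be applied to $E^c$.

\begin{itemize}
\item[(F1)] Let $U$ be open, with $E\cap U\subseteq\Omega$. If
$x\in\partial E\cap U$ lies on the boundary of a ball contained in $E^c$, then
$\HH_E(x)\le0$. This is \cite[Theorem 5.1]{CRS}. It applies because removing a
bounded subset of $E\cap U$ gives an admissible competitor, so that $E$ is a
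variational subsolution in $U$. The point $x$ may lie on $\partial\Omega$.
\item[(F2)] If $x\in\overline E$ and $B_r(x)\subseteq\Omega$, then
$|E\cap B_r(x)|\ge cr^n$ \cite[Theorem 4.1]{CRS}.
\item[(F3)] An $L^1_{\rm loc}$ limit of sets that are $s$-minimal in a ball is
$s$-minimal in that ball \cite[Theorem 3.3]{CRS}.
\item[(F4)] If $B_1\subseteq\Omega$ and $\partial E$ is sufficiently flat in
$B_1$, then it is a $C^{1,\beta}$ graph in $B_{1/2}$, with universal bounds
\cite[Theorem 6.1]{CRS}.
\end{itemize}

In this section, $\Omega_k$ are open sets that converge to a half-space
$\Omega_\infty$. By this we mean that, in each fixed ball and for large $k$,
$\Omega_k$ is the epigraph over $\partial\Omega_\infty$ of a function that tends
to zero in $C^2$. The sets $E_k$ are $s$-minimal in $\Omega_k$, and
$E_k\setminus\Omega_k$ converges in $L^1_{\rm loc}$. By Lemma~\ref{COMP}, up to a
subsequence $E_k$ converges in $L^1_{\rm loc}$ to a set $E_\infty$ that is
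$s$-minimal in $\Omega_\infty$.

\begin{lemma}\label{PERS}
Let $p\in\partial\Omega_\infty$. Assume that
$E_\infty\cap\Omega_\infty\cap B_r(p)$ is null for some $r>0$, and that
\begin{equation}\label{DIV}
\int_{\Omega_\infty^c\setminus E_\infty}K(x-p)\,dx=+\infty.
\end{equation}
Then there exists $\rho>0$ such that $E_k\cap\Omega_k\cap B_\rho(p)$ is null for
large $k$. The same statement holds for the complements of $E_k$ and $E_\infty$.
\end{lemma}

\begin{proof}
Choose coordinates in which $p=0$ and, locally, $\Omega_k=\{t>b_k(y)\}$. If the
claim fails, along a subsequence there are points
$p_k=(y_k,t_k)\in\overline{E_k}\cap\Omega_k$ with $p_k\to0$. Let $q_k$ maximize
$$t-b_k(y)-|y-y_k|^2\qquad\text{in }\overline{E_k}\cap\overline{B_{r/2}}.$$
The maximum is positive, and so $q_k\in\Omega_k$. By (F2), the supremum of
$t-b_k(y)$ over the same set tends to zero. Hence $q_k\to0$.

Near $q_k$, the set $E_k$ lies below a graph through $q_k$ with bounded $C^2$
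norm. The contribution of $B_\rho(q_k)$ to $\HH_{E_k}(q_k)$ is thus at least
$-C\rho^{1-2s}$, for small $\rho$. We use (F1) and send $k\to\infty$, to find
$$C\rho^{1-2s}\ge\int_{B_\rho^c}(\chi_{E_\infty^c}-\chi_{E_\infty})K
=2\int_{(\Omega_\infty^c\setminus E_\infty)\setminus B_\rho}K
-2\int_{E_\infty\cap\Omega_\infty}K.$$
The last integral is finite. As $\rho\to0$, this contradicts \eqref{DIV}.
\end{proof}

For $\theta\in(0,\pi)$, both $H\setminus\Omega_\theta$ and
$H^c\setminus\Omega_\theta$ are wedges. Therefore
\begin{equation}\label{OPEN}
\text{if $E_\infty\in\MM_\theta$ sticks at the origin, so does $E_k$ for large $k$.}
\end{equation}
Here and below, $0\in\partial\Omega_k$. The next lemma deals with $\theta=0$.

\begin{lemma}\label{ZERO}
If $E_\infty\in\MM_0$ and none of the sets $E_k$ sticks at the origin, then
$E_\infty=H$.
\end{lemma}

\begin{proof}
We have $H\subseteq E_\infty$. If $0\notin\partial E_\infty$, then $E_\infty$
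contains a ball centered at the origin. Lemma~\ref{PERS}, applied to the
complements, shows that $E_k$ sticks there for large $k$, against the assumption.

So $0\in\partial E_\infty$. Since $E_\infty^c\subseteq\Omega_0$, we can apply (F1)
to $E_\infty^c$ with $U=\R^n$. This gives
$0\le\HH_{E_\infty}(0)=-2\int_{E_\infty\setminus H}K$, as desired.
\end{proof}

When the limit is flat, the convergence is uniform up to the boundary.

\begin{lemma}\label{UNIF}
Assume that $E_\infty=H$, and that the sets
$(E_k\triangle H)\setminus\Omega_k$ accumulate only on $\partial H$. Then the
sets $\overline{E_k\triangle H}$ accumulate only on $\partial H$.
\end{lemma}

\begin{proof}
Let $p\in\{t>0\}$. We show that $E_k$ is null in a fixed neighborhood of $p$ for
large $k$. Outside $\Omega_k$ this is the assumption, which settles the case
$p\notin\overline{\Omega_\infty}$. Inside $\Omega_k$ it follows from (F2) if
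$p\in\Omega_\infty$, and from Lemma~\ref{PERS} if $p\in\partial\Omega_\infty$.
For $p\in\{t<0\}$, we pass to the complements.
\end{proof}

\section{Linearization near the flat continuation}\label{S3}

From now on
$$d:=n-1,\qquad\sigma:=\tfrac12+s\in\big(\tfrac12,1\big),\qquad
J(y):=|y|^{-d-2\sigma}=K(y,0).$$
In this section and in the next one, balls are taken in $\R^d$.

Fix $\gamma\in[0,2s)$ and let $\omega(y):=|y|+|y|^{1+\gamma}$. Notice that
$\omega J$ is integrable at infinity. We consider sets $E_k$ and positive numbers
$\delta_k\to0$ such that
\begin{equation}\label{FLAT}
E_k\triangle H\subseteq\{|t|\le C\delta_k\,\omega(y)\}.
\end{equation}
Since $E_k$ is not a subgraph, we associate three limits with it. The first is
the weak-$*$ limit $v$ in $L^\infty_{\rm loc}$, along a subsequence, of
$$v_k(y):=\frac1{\delta_k}\int_\R(\chi_{E_k}-\chi_H)(y,t)\,dt.$$
The other two are
\begin{align*}
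v^*(y)&:=\sup\Big\{\limsup_{k\to\infty}t_k/\delta_k:\
(y_k,t_k)\in\overline{E_k},\ y_k\to y\Big\},\\
v_*(y)&:=\inf\Big\{\liminf_{k\to\infty}t_k/\delta_k:\
(y_k,t_k)\in\overline{E_k^c},\ y_k\to y\Big\}.
\end{align*}
Then $v^*$ is upper semicontinuous, $v_*$ is lower semicontinuous, and
$$-C\omega\le v_*\le v^*\le C\omega\ \text{ everywhere},\qquad
v_*\le v\le v^*\ \text{ a.e.}$$
For $\varphi\in C^2(\overline{B_r(y)})$, we define
$$I_r[\varphi](y):=\int_{B_r(y)}\big(\varphi(z)-\varphi(y)\big)J(z-y)\,dz
+\int_{B_r(y)^c}\big(v(z)-\varphi(y)\big)J(z-y)\,dz,$$
where the first integral is a principal value.

\begin{lemma}\label{LIN}
Let $\varphi_k\to\varphi$ in $C^2(\overline{B_r(y_0)})$ and
$$P_k:=\{y\in B_r(y_0),\ t<\delta_k\varphi_k(y)\}.$$
Assume that $E_k\cap(B_r(y_0)\times\R)\subseteq P_k$. Let
$x_k=(y_k,\delta_k\varphi_k(y_k))$, with $y_k\to y_0$. Then
\begin{equation}\label{EXP}
\HH_{E_k}(x_k)=-2\delta_k\big(I_r[\varphi](y_0)+o(1)\big)
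+2\int_{P_k\setminus E_k}K(x-x_k)\,dx.
\end{equation}
In particular, if $\HH_{E_k}(x_k)\le o(\delta_k)$, then $I_r[\varphi](y_0)\ge0$
and the last integral is $O(\delta_k)$.
\end{lemma}

\begin{proof}
Let $F_k:=E_k\cup P_k$ and $t_k:=\delta_k\varphi_k(y_k)$. The last term in
\eqref{EXP} equals $\HH_{E_k}(x_k)-\HH_{F_k}(x_k)$. Moreover, by symmetry,
$$-\tfrac12\HH_{F_k}(x_k)=\int_{\R^n}(\chi_{F_k}-\chi_{\{t<t_k\}})K(x-x_k)\,dx.$$
The part of this integral lying over $B_r(y_0)$ is
$$\int_{B_r(y_0)}
\Phi\Big(\delta_k\frac{\varphi_k(y)-\varphi_k(y_k)}{|y-y_k|}\Big)
\frac{dy}{|y-y_k|^{d+2s}},\qquad
\Phi(\tau):=\int_0^\tau\frac{d\xi}{(1+\xi^2)^{\frac{n+2s}2}}.$$
The function $\Phi$ is odd and $1$-Lipschitz, with $\Phi'(0)=1$. We divide by
$\delta_k$ and pair $y$ with $2y_k-y$. The resulting integrand is bounded by
$C|y-y_k|^{2-d-2\sigma}$, which is integrable. So this part converges to the
first term of $I_r[\varphi](y_0)$.

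Over $B_r(y_0)^c$, the integrand is supported in
$\{|t|\le C\delta_k(1+\omega(y))\}$. There we have $K(x-x_k)\le J(y-y_k)$, and
the ratio of the two kernels tends to $1$ locally uniformly in $y$. Also,
$$\int_\R(\chi_{E_k}-\chi_{\{t<t_k\}})\,dt
=\delta_k\big(v_k(y)-\varphi_k(y_k)\big).$$
After division by $\delta_k$, this part thus converges to the second term of
$I_r[\varphi](y_0)$.
\end{proof}

We call $y_0$ a \emph{subsolution point} if $I_r[\varphi](y_0)\ge0$ whenever
$\varphi\in C^2(\overline{B_r(y_0)})$ touches $v^*$ from above at $y_0$.
\emph{Supersolution points} are defined symmetrically, using $v_*$.

Given such a $\varphi$, we add $\eta|y-y_0|^4$ to it and maximize
$t-\delta_k\varphi(y)$ in $\overline{E_k}\cap(\overline{B_r(y_0)}\times\R)$.
Along a subsequence, this gives contact points $x_k=(y_k,t_k)\in\partial E_k$ as
in Lemma~\ref{LIN}, with
\begin{equation}\label{CONT}
y_k\to y_0\qquad\text{and}\qquad t_k/\delta_k\to v^*(y_0).
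\end{equation}
Sending $\eta\to0$ at the end, we see that $y_0$ is a subsolution point if
$\HH_{E_k}(x_k)\le o(\delta_k)$ at all such contact points. A symmetric criterion
holds for supersolution points.

\section{A Liouville theorem for the limit problem}\label{S4}

We recall some classical facts on $(-\Delta)^\sigma$, see \cite{La,Bo}. Let
$B=B_r(y_0)$. The Poisson integral
$$P_B[g](y):=c\int_{B^c}
\Big(\frac{r^2-|y-y_0|^2}{|z-y_0|^2-r^2}\Big)^\sigma\frac{g(z)}{|y-z|^d}\,dz,$$
extended by $g$ outside $B$, is smooth and $\sigma$-harmonic in $B$. So is the
function $Z_B(y):=(r^2-|y-y_0|^2)^{\sigma-1}\chi_B(y)$, which blows up at
$\partial B$.

We average the Poisson kernels of $B_\rho(0)$, with pole at the center, against
a smooth probability density supported in $\rho\in(1/2,1)$. This gives a smooth,
even probability density $A$, with
$$A(z)+|\nabla A(z)|\le C(1+|z|)^{-d-2\sigma}.$$
We set $A_r(z):=r^{-d}A(z/r)$. Since $2\sigma>1$, we have
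$\int|z|A_r(z)\,dz=Cr$.

\begin{lemma}\label{CMP}
Let $B$ be a ball.
\begin{itemize}
\item[(i)] If all the points of $B$ are subsolution points, then
$v^*\le P_B[v]$ in $B$.
\item[(ii)] Let $f$ be smooth, with $|f|\le C(1+\omega)$. Assume that each
$y\in B$ with $v^*(y)>f(y)$ is a subsolution point and satisfies
$(-\Delta)^\sigma f(y)\ge0$. Then $v^*\le f+P_B[(v-f)_+]$ in $B$.
\end{itemize}
Symmetric statements hold for $v_*$.
\end{lemma}

\begin{proof}
Let $u$ be the right hand side of the claimed inequality, extended outside $B$
as above, and let $\eta>0$. Suppose that $m:=\sup_B(v^*-u-\eta Z_B)>0$. Since
$Z_B$ blows up at $\partial B$, the supremum is attained at some $y\in B$. In
case (ii) we have $v^*(y)>f(y)$. So, in both cases, $y$ is a subsolution point
and $(-\Delta)^\sigma u(y)\ge0$.

The function $\varphi:=u+\eta Z_B+m\chi_B$ touches $v^*$ from above at $y$, and
$\varphi\ge v$ a.e.\ in $\R^d$. Hence, for small $r$,
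$$0\le I_r[\varphi](y)\le\int_{\R^d}\big(\varphi(z)-\varphi(y)\big)J(z-y)\,dz
\le-m\int_{B^c}J(z-y)\,dz<0.$$
This is a contradiction. We conclude by sending $\eta\to0$.
\end{proof}

In the main result of this section, $\kappa$ is the slope of the obstacle.

\begin{proposition}\label{LIOU}
Let $\kappa\in[0,+\infty]$. Assume that:
\begin{itemize}
\item[(a)] $y$ is a supersolution point if $y_1>0$, and also if $v_*(y)<0$;
\item[(b)] $y$ is a subsolution point if $y_1>0$ and $v^*(y)>-\kappa y_1$, and
also if $v^*(y)>0$;
\item[(c)] if $\kappa>0$, then $v^*=v_*=0$ in $\{y_1<0\}$;
\item[(d)] if $\kappa<\infty$, then $v_*\ge-\kappa(y_1)_+$ and
$-|y|\le v_*\le v^*\le|y|$.
\end{itemize}
Then either $v^*\equiv v_*\equiv0$, or $\kappa\in(0,\infty)$ and
\begin{equation}\label{STK}
v^*\le-\kappa(y_1)_+\quad\text{in }\{y_1<a\},\quad\text{for some }a>0.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the case $\kappa=0$.} Here $v\ge v_*\ge0$. Let
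$B:=B_\rho(\rho e_1)$. By (a) and Lemma~\ref{CMP}(i), for small $\tau>0$,
$$\tau\ge v_*(\tau e_1)\ge P_B[v](\tau e_1)
\ge c_\rho\,\tau^\sigma\int_{B^c}\frac{v(z)\,dz}{(1+|z|)^{d+2\sigma}}.$$
As $\sigma<1$, it follows that $v=0$ a.e.\ outside $B$. Since $\rho$ is
arbitrary, $v=0$ a.e. Now (b) and Lemma~\ref{CMP}(ii), with $f=0$, give
$v^*\le0$. This settles the case $\kappa=0$, and we assume $\kappa>0$ from now on.

\smallskip
\emph{Step 2: the boundary values.} Let $y\in\{y_1=0\}$, and suppose that
$m:=v^*(y)>0$. By (b) and Lemma~\ref{CMP}(ii) we have
$m\le P_{B_r(y)}[v_+](y)$. As $r\to0$, the Poisson kernel concentrates at $y$,
and half of its mass lies in $\{z_1<0\}$, where $v=0$. By upper semicontinuity
we get $m\le m/2$, which is absurd. So $v^*(y)\le0$, and in the same way
$v_*(y)\ge0$. Thus
\begin{equation}\label{BV}
v^*=v_*=0\quad\text{in }\{y_1\le0\}.
\end{equation}

\smallskip
\emph{Step 3: the case without contact.} Suppose that all the points of
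$\{y_1>0\}$ are subsolution points, as happens if $\kappa=\infty$. Then
$v^*\le P_B[v]\le v_*$ in each ball $B\subseteq\{y_1>0\}$. In view of \eqref{BV},
$v^*=v_*$ is continuous in $\R^d$ and $\sigma$-harmonic in $\{y_1>0\}$.

By \cite[Theorem 4.1]{RS}, a function that is $\sigma$-harmonic in $\{y_1>0\}$,
vanishes in $\{y_1\le0\}$ and grows at most like $|y|^\beta$, with
$\beta<2\sigma$, is a multiple of $(y_1)_+^\sigma$. This applies with
$\beta=1+\gamma$. The multiple is zero, because $|v^*|\le C|y|$ near the origin.

From now on, $\kappa\in(0,\infty)$.

\smallskip
\emph{Step 4: an integral estimate for the increments.} By (a) and
Lemma~\ref{CMP}(i),
\begin{equation}\label{MV}
v(y)\ge P_{B_\rho(y)}[v](y)\quad\text{for a.e. }y\text{ with }y_1>\rho.
\end{equation}
We claim that, if $h_1\ge0$ and $R\ge|h|$, then
\begin{equation}\label{INC}
R^{-d}\int_{B_R\cap\{y_1>0\}}|v(y+h)-v(y)|\,dy\le C|h|^{1/2}R^{1/2}.
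\end{equation}
Both \eqref{MV} and the bound $|v|\le|y|$ are preserved when $v$ is replaced by
$v(R\,\cdot)/R$, so we may take $R=1$. For $r\in(0,1]$, let
$Q:=(r,2)\times(-2,2)^{d-1}$. By \eqref{MV} we have $v\ge A_r*v$ a.e.\ in $Q$.
Therefore
\begin{align*}
\int_Q|v-A_r*v|&=\int_{\R^d}A_r(z)\int_Q\big(v(y)-v(y-z)\big)\,dy\,dz\\
&\le\int_{\R^d}A_r(z)\int_{Q\triangle(Q-z)}|y|\,dy\,dz
\le C\int_{\R^d}|z|A_r(z)\,dz\le Cr.
\end{align*}
The strip $B_2\cap\{0<y_1\le r\}$ contributes at most $Cr$ as well. Furthermore
$|\nabla(A_r*v)|\le C/r$ in $B_2$. So the left hand side of \eqref{INC} is at most
$C(r+|h|/r)$, and we choose $r=|h|^{1/2}$.

\smallskip
\emph{Step 5: comparison with translations.} Let $\varrho_\tau$ be an even
mollifier supported in $B_\tau$, and let $b\in\R^d$ with $b_1>\tau$. We set
$$f(y):=(v*\varrho_\tau)(y+b)+\kappa b_1$$
and claim that
\begin{equation}\label{MON}
v^*\le f\quad\text{in }\R^d.
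\end{equation}

Mollifying \eqref{MV}, dividing by $\rho^{2\sigma}$ and sending $\rho\to0$, we see
that $(-\Delta)^\sigma f\ge0$ in $\{y_1>0\}$. By (d), we have $f\ge0$ in
$\{y_1\le0\}$ and $f\ge-\kappa y_1$ in $\{y_1>0\}$. Together with \eqref{BV}
and (b), this shows that
\begin{equation}\label{GOOD}
\text{if $v^*(y)>f(y)$, then $y_1>0$ and $y$ is a subsolution point.}
\end{equation}
Hence Lemma~\ref{CMP}(ii) applies in every ball. Averaging over the radii,
$$v^*(y)-f(y)\le\big(A_R*(v-f)_+\big)(y)\quad\text{for every }R>0.$$
The function $(v-f)_+$ vanishes in $\{y_1\le0\}$. By \eqref{INC}, its average over
$B_R$ is $O(R^{1/2})$ as $R\to\infty$. We take $R=1+|y|$ and sum over dyadic
annuli, to obtain
\begin{equation}\label{GROW}
v^*(y)-f(y)\le C(1+|y|)^{1/2},
\end{equation}
where $C$ may depend on $b$ and $\kappa$.

Now fix $\beta\in(1/2,\sigma)$. Let $\psi(y):=|y|^\beta$ in $\{y_1\le0\}$. In
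$\{y_1>0\}$, define $\psi$ by the Poisson formula of the half-space,
$$\psi(y):=c\int_{\{z_1<0\}}\Big(\frac{y_1}{|z_1|}\Big)^\sigma
\frac{|z|^\beta}{|y-z|^d}\,dz.$$
The integral converges because $\beta<\sigma$. The function $\psi$ is continuous,
$\sigma$-harmonic in $\{y_1>0\}$, homogeneous of degree $\beta$, and positive
away from the origin.

Let $\eta>0$ and suppose that $m:=\sup(v^*-f-\eta\psi)>0$. By \eqref{GROW}, the
supremum is attained at some $y$, to which \eqref{GOOD} applies. The function
$\varphi:=f+\eta\psi+m$ satisfies $\varphi\ge v^*$ in $\R^d$, $\varphi\ge v+m$ in
$\{z_1<0\}$, and $(-\Delta)^\sigma\varphi(y)\ge0$. Hence $I_r[\varphi](y)<0$ for
$r<y_1$, a contradiction. Sending $\eta\to0$, we obtain \eqref{MON}.

\smallskip
\emph{Step 6: conclusion.} Let $G:=v+\kappa y_1$ and $G^*:=v^*+\kappa y_1$. Then
\eqref{MON} reads $G^*(y)\le(G*\varrho_\tau)(y+b)$. Sending $\tau\to0$, we find
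that, for every $y$,
\begin{equation}\label{ORD}
G^*(y)\le G(z)\le G^*(z)\quad\text{for a.e. }z\text{ with }z_1>y_1.
\end{equation}
By upper semicontinuity, $G^*(y)\le G^*(z)$ for all such $z$.

If \eqref{STK} fails, then $G^*(y)>0$ at points with $y_1>0$ arbitrarily small.
By \eqref{ORD}, $G^*>0$ throughout $\{y_1>0\}$. In view of (b), Step 3 applies
and gives $v^*\equiv v_*\equiv0$.
\end{proof}

\section{Rigidity in a half-space}\label{S5}

We now go back from the limit problem to the minimizers.

\begin{proof}[Proof of Theorem~\ref{BER}]
The family $\MM_\theta$ is invariant under dilations and under translations along
$\{y_1=t=0\}$. So, if the theorem is false, there are angles $\theta_k\searrow0$
and sets $E_k\in\MM_{\theta_k}$ such that
\begin{equation}\label{ABS}
\text{$E_k\ne H$ and $E_k$ does not stick at the origin.}
\end{equation}
We write $\eps_k:=\tan\theta_k$ and $\Omega_k:=\{t>-\eps_ky_1\}$.

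\smallskip
\emph{Flatness at all scales.} Property \eqref{ABS} is invariant under dilations.
By Lemmas~\ref{ZERO} and~\ref{UNIF}, for any $r_k>0$ the sets
$\overline{(E_k/r_k)\triangle H}$ accumulate only on $\partial H$. Consequently
$$\delta_k:=\sup\big\{|t|/|y|:\ (y,t)\in\overline{E_k\triangle H}
\setminus\{0\}\big\}$$
is positive and tends to zero. After a dilation, $\overline{E_k\triangle H}$
contains a point with $|y|=1$ and $|t|\ge\delta_k/2$.

We pass to a subsequence along which $\eps_k/\delta_k\to\kappa\in[0,+\infty]$,
and we define $v$, $v^*$ and $v_*$ as in Section~\ref{S3}. The normalization gives
\begin{equation}\label{NONDEG}
v^*\ge\tfrac12\quad\text{or}\quad v_*\le-\tfrac12\quad
\text{at some point of the unit sphere.}
\end{equation}

\smallskip
\emph{The hypotheses of Proposition~\ref{LIOU}.} Since
$E_k^c\subseteq\{t\ge-\eps_k(y_1)_+\}$, we have (d), and also $v_*\ge0$ in
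$\{y_1<0\}$.

We can use (F1) for $E_k$ in $U=\Omega_k\cup\{t>0\}$. In both cases listed in (b),
the contact points in \eqref{CONT} lie in this set for large $k$. So (b) holds.
Similarly, we can use (F1) for $E_k^c$ in $\Omega_k\cup\{t<0\}$. This set contains
all the points with $y_1>0$ or $t<0$, and (a) follows.

It remains to check that $v^*\le0$ in $\{y_1<0\}$ when $\kappa>0$. If not, a
sufficiently steep paraboloid touches $v^*$ from above at a point $y_0$ with
$y_{0,1}<0$ and $v^*(y_0)>0$. Let $x_k=(y_k,t_k)$ be the corresponding contact
points. As $t_k>0$, they belong to $\overline{\Omega_k}$, and so
$$\eps_k|y_{k,1}|\le t_k\le\delta_k|y_k|.$$
This is impossible if $\kappa=\infty$. If $\kappa\in(0,\infty)$, consider the ball
of $\R^n$ with center $(y_k,\eps_k|y_{k,1}|/2)$ and radius $\eps_k|y_{k,1}|/8$. It
lies in the wedge $\{0<t<-\eps_ky_1\}\subseteq E_k^c$. It also lies in the set
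$P_k$ of Lemma~\ref{LIN}, whose boundary has slope $O(\delta_k)$. Its radius is at
least $c\delta_k$, and its distance from $x_k$ is at most $C\delta_k$. Therefore
$$\int_{P_k\setminus E_k}K(x-x_k)\,dx\ge c\,\delta_k^{-2s}.$$
But this integral is $O(\delta_k)$, by (F1) and Lemma~\ref{LIN}. This
contradiction proves (c).

\smallskip
\emph{From contact with the obstacle to stickiness.} By \eqref{NONDEG} and
Proposition~\ref{LIOU}, $\kappa\in(0,\infty)$ and \eqref{STK} holds. So the
function $G:=v+\kappa y_1$ satisfies
$$G=\kappa y_1\ \text{ in }\{y_1<0\},\qquad G\le0\ \text{ in }\{y_1<a\},\qquad
G\le(1+\kappa)|y|\ \text{ in }\R^d.$$
For $r<a/4$ and $y_*\in\overline{B_r}$, we keep only the contributions of
$B_r(-3re_1)$ and of $\{z_1\ge a\}$, and we get
$$\int_{B_{r/2}(y_*)^c}G(z)J(z-y_*)\,dz
\le-c\kappa\,r^{1-2\sigma}+C(1+\kappa)a^{1-2\sigma}.$$
Since $2\sigma>1$, we can fix $r$ so small that the right hand side is at most
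$-1$.

Let $\zeta\ge0$ be a smooth function whose zero set is $\overline{B_r}$, and let
$\lambda>0$. Let $m_k$ be the maximum of
$$t+\eps_ky_1-\lambda\delta_k\zeta(y)\qquad\text{in }
\overline{E_k}\cap(\overline{B_{2r}}\times\R),$$
attained at $x_k=(y_k,t_k)$. By \eqref{ABS}, $E_k\cap\Omega_k$ has positive
measure in $B_r\times\R$. Thus $m_k>0$, and in particular $x_k\in\Omega_k$.

On the other hand, \eqref{STK} gives $t+\eps_ky_1\le o(\delta_k)$ in the set where
the maximum is taken. Hence $m_k=o(\delta_k)$ and $\zeta(y_k)\to0$. Up to a
subsequence, $y_k\to y_*\in\overline{B_r}$. We now use (F1) and Lemma~\ref{LIN} in
$B_{r/2}(y_*)$, with
$$\varphi_k:=-\frac{\eps_k}{\delta_k}\,y_1+\lambda\zeta+\frac{m_k}{\delta_k}
\ \longrightarrow\ \varphi:=-\kappa y_1+\lambda\zeta.$$
The linear term does not contribute, by symmetry, and so
\begin{align*}
0\le I_{r/2}[\varphi](y_*)&=\lambda\int_{B_{r/2}(y_*)}\zeta(z)J(z-y_*)\,dz
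+\int_{B_{r/2}(y_*)^c}G(z)J(z-y_*)\,dz\\
&\le C_r\lambda-1.
\end{align*}
The constant $C_r$ does not depend on $y_*$ or $\lambda$. For small $\lambda$ this
is a contradiction.

Finally, a cone that sticks at the origin contains $\Omega_\theta$ or is disjoint
from it, which gives the last assertion of the theorem.
\end{proof}

\section{Boundary regularity in smooth domains}\label{S6}

Replacing $E$ by $E^c$ changes $\theta$ into $\pi-\theta$, so we may assume that
$\theta\le\pi/2$. We choose coordinates in which $x_0=0$, $H_{x_0}=H$, and the
tangent half-space of $\Omega$ is $\Omega_\theta$. We take $\theta_0$ from
Theorem~\ref{BER}.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Assume that $E$ does not stick at the origin, and let $r_k\to0$. By
Lemma~\ref{COMP}, a subsequence of $E/r_k$ converges to some
$E_\infty\in\MM_\theta$. If $\theta=0$, then $E_\infty=H$ by Lemma~\ref{ZERO}. If
$\theta>0$, then $E_\infty$ does not stick at the origin, by \eqref{OPEN}, and
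$E_\infty=H$ by Theorem~\ref{BER}. Since the sequence $r_k$ is arbitrary,
Lemma~\ref{UNIF} gives \eqref{TAN}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
Near the origin, $\Gamma$ is a $C^1$ manifold of codimension two, along which the
angle of contact lies in $(0,\theta_0)$. The previous proof also works with moving
centers. It shows that, if $\Gamma\ni z_k\to z$ near the origin and $r_k\to0$, then
\begin{equation}\label{MOV}
(E-z_k)/r_k\to H_z-z,\ \text{ uniformly in the sense of Lemma~\ref{UNIF}.}
\end{equation}

Let now $x_k\in\partial E\setminus\Gamma$ converge to such a point $z$. Let $z_k$
be a point of $\Gamma$ nearest to $x_k$, and $r_k:=|x_k-z_k|$. Up to a subsequence,
$(x_k-z_k)/r_k$ converges to a unit vector $p$. By \eqref{MOV}, $p$ is tangent to
$\partial H_z$. It is also orthogonal to $\Gamma$ at $z$, so it is not tangent to
$\partial\Omega$. Hence a fixed ball around $p$ is eventually contained in the
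rescaled domain or in its exterior. In the first case we use (F4), and in the
second the regularity of $E_0$. In both cases, in a fixed ball around $p$, the
rescaled boundaries converge in $C^1$ to $\partial H_z-z$.

It follows that, near the origin, $\partial E\setminus\Gamma$ is of class $C^1$,
and its normal extends continuously to $\Gamma$. It also follows that every chord
of $\partial E$ close to the origin is almost parallel to $\partial H$. Indeed, we
use the $C^1$ convergence if the chord is shorter than a small multiple of its
distance from $\Gamma$, and \eqref{MOV} otherwise. So $\partial E$ is a Lipschitz
graph whose gradient agrees a.e.\ with a continuous function. It is therefore a
$C^1$ graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RATE}]
By \eqref{TAN}, there exists $r_0>0$ such that $|t|\le|x|/2$, and so
$|x|\le2|y|$, in
$$S:=\big(\overline{E\triangle H}\cap B_{r_0}\big)\setminus\{0\}.$$
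Suppose that the claim fails. Then the finite quantities
$$M_k:=\sup_{x\in S}\frac{|t|}{|x|/k+|x|^{1+\gamma}}$$
tend to infinity. Pick $x_k=(y_k,t_k)\in S$ at which the quotient is at least
$M_k/2$, and set $r_k:=|x_k|$ and $\delta_k:=|t_k|/r_k$. Then
\begin{equation}\label{SEL}
\delta_k\ge\frac{M_k}2\Big(\frac1k+r_k^\gamma\Big).
\end{equation}
Hence $r_k\to0$ and $r_k^\gamma=o(\delta_k)$. Also, $\delta_k\to0$ by \eqref{TAN}.

Let $E_k$ agree with $E/r_k$ in $B_{r_0/r_k}$ and with $H$ outside this ball. By
\eqref{SEL}, in $E_k\triangle H$ we have
$$|t|\le M_k\Big(\frac{|x|}k+r_k^\gamma|x|^{1+\gamma}\Big)
\le2\delta_k\big(|x|+|x|^{1+\gamma}\big).$$
So \eqref{FLAT} holds, and we define $v$, $v^*$ and $v_*$ as in Section~\ref{S3}.
The points $x_k/r_k$ show that $v^*$ and $v_*$ do not both vanish identically.

We check the hypotheses of Proposition~\ref{LIOU}, with $\kappa=\infty$. In bounded
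sets, replacing $E/r_k$ by $E_k$ changes the nonlocal mean curvature by
$O(r_k^{2s})=o(\delta_k)$. Moreover, the boundary of $E_0/r_k$ lies within
$O(r_k^\alpha)=o(\delta_k)$ of $\partial H$.

Since $\sin\theta>0$, the point $(y,0)$ lies in $\Omega_\theta$ if $y_1>0$, and
outside its closure if $y_1<0$. This gives (c), and also (a) and (b) at the points
with $y_1>0$. If $v^*(y)>0$, the contact points in \eqref{CONT} lie at height at
least $c\delta_k$, hence strictly above the boundary of $E_0/r_k$. Near them $E_k$
is contained in $\Omega/r_k$, and (F1) applies. The case $v_*(y)<0$ is symmetric.
This completes the verification of (a) and (b).

Proposition~\ref{LIOU} now gives $v^*\equiv v_*\equiv0$, a contradiction.
\end{proof}

\appendix

\section{Compactness up to the boundary}

Here we extend (F3) to perturbations that reach the boundary of the domain.

\begin{lemma}\label{COMP}
Let $\Omega_k$ converge to a half-space $\Omega_\infty$, as in Section~\ref{S2}.
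Let $E_k$ be $s$-minimal in $\Omega_k$, with $E_k\setminus\Omega_k\to D$ in
$L^1_{\rm loc}$. Then a subsequence of $E_k$ converges in $L^1_{\rm loc}$ to a set
$E$ that is $s$-minimal in $\Omega_\infty$ and satisfies
$E\setminus\Omega_\infty=D$.
\end{lemma}

\begin{proof}
Take $\Omega_\infty=\{t>0\}$. For each ball $B\Subset\Omega_\infty$ and large $k$,
comparison with $E_k\setminus B$ gives $\per(E_k,B)\le L(B,B^c)$. The compactness
of the embedding of $H^s(B)$ into $L^1(B)$ provides the subsequence and its limit
$E$. By (F3), $E$ is $s$-minimal in every such ball, and hence in every open set
compactly contained in $\Omega_\infty$.

Let $U:=B_R\cap\Omega_\infty$, $U_\eta:=U\cap\{t>\eta\}$ and
$S_\eta:=U\setminus U_\eta$. We have
$\per(E,U_\eta)\le L(U_\eta,U_\eta^c)\le C_R$, and so $\per(E,U)<\infty$.

Let $F$ agree with $E$ outside $U$. Define $F_\eta$ to be $E$ in $S_\eta$ and $F$
elsewhere. Then $F_\eta$ agrees with $E$ outside $U_\eta$. Therefore
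$$\per(E,U)\le\per(F_\eta,U)
\le\per(F,U)+L(E\cap S_\eta,S_\eta\setminus E)+L(S_\eta,S_\eta^c).$$
As $\eta\to0$, the second term on the right tends to zero because $\per(E,U)$ is
finite, and the third because $2s<1$.
\end{proof}

\begin{thebibliography}{DSV4}

\bibitem[BP]{BP} G. Barles, B. Perthame, \emph{Discontinuous solutions of
deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal.
Num\'er. 21 (1987).

\bibitem[Bo]{Bo} K. Bogdan, \emph{Representation of $\alpha$-harmonic functions in
Lipschitz domains}, Hiroshima Math. J. 29 (1999).

\bibitem[CDS]{CDS} L. Caffarelli, D. De Silva, O. Savin, \emph{Obstacle-type
problems for minimal surfaces}, Comm. Partial Differential Equations 41 (2016).

\bibitem[CRS]{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal
minimal surfaces}, Comm. Pure Appl. Math. 63 (2010).

\bibitem[CG]{CG} M. C. Caputo, N. Guillen, \emph{Regularity for non-local almost
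minimal boundaries and applications}, arXiv:1003.2470.

\bibitem[CT]{CT} M. Cozzi, J. Thompson, \emph{A half-space theorem for nonlocal
minimal surfaces}, arXiv:2604.27628.

\bibitem[DSV1]{DSV1} S. Dipierro, O. Savin, E. Valdinoci, \emph{Boundary behavior
of nonlocal minimal surfaces}, J. Funct. Anal. 272 (2017).

\bibitem[DSV2]{DSV2} S. Dipierro, O. Savin, E. Valdinoci, \emph{Nonlocal minimal
graphs in the plane are generically sticky}, Comm. Math. Phys. 376 (2020).

\bibitem[DSV3]{DSV3} S. Dipierro, O. Savin, E. Valdinoci, \emph{Boundary properties
of fractional objects: flexibility of linear equations and rigidity of minimal
graphs}, J. Reine Angew. Math. 769 (2020).

\bibitem[DSV4]{DSV4} S. Dipierro, O. Savin, E. Valdinoci, \emph{Regularity of the
trace of nonlocal minimal graphs}, arXiv:2601.20484.

\bibitem[HS]{HS} R. Hardt, L. Simon, \emph{Boundary regularity and embedded
solutions for the oriented Plateau problem}, Ann. of Math. 110 (1979).

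\bibitem[La]{La} N. S. Landkof, \emph{Foundations of modern potential theory},
Springer, 1972.

\bibitem[P]{P} G. Palatucci, \emph{A singular Lawson cone minimizing the fractional
perimeter in dimension seven}, arXiv:2611.33496.

\bibitem[PW]{PW} M. del Pino, J. Wei, \emph{Minimality of the Simons cone and entire
minimal graphs for the fractional perimeter}, arXiv:2612.00928.

\bibitem[RS]{RS} X. Ros-Oton, J. Serra, \emph{Regularity theory for general stable
operators}, J. Differential Equations 260 (2016).

\end{thebibliography}

\end{document}
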